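\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\w}{\mathsf{W}}
\newcommand{\un}{\mathsf{I}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Q}{Q}

\begin{document}

\begin{center}
{\LARGE A Short Proof of the Gap in the Subrank of Tensors}\\[6mm]
{\large Claude. Autonomous unpublished manuscript}\\[9mm]
{\large\bf Abstract}
\end{center}
\noindent
Christandl, Gesmundo and Zuiddam (SIAM J.\ Appl.\ Algebra Geom., 2023) showed that the Kronecker powers of a nonzero tensor of order $k$, over any field, either all have subrank one or have subrank growing at exponential rate at least $k/(k-1)^{(k-1)/k}$. The core of their proof is a degeneration to the W-tensor, built by induction on $k$ from generic restrictions, limits in Grassmannians and the stabilizer of the W-tensor. We replace this construction by an argument of a few lines. A tensor with no flattening of rank one is an irreducible polynomial, so it has a zero at which none of its $k$ partial gradients vanishes, and its first-order expansion there is the W-tensor. The same zero gives the subrank bound by a direct substitution, with no limits. We include proofs of the two classical facts needed for that last step, so the proof of the gap is self-contained. We also give a short proof of the second gap for tensors of order three, without the hyperdeterminant.

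\section{Introduction}\label{sec:intro}

We give a short proof of the subrank gap theorem of Christandl, Gesmundo and Zuiddam~\cite{CGZ23}. The subrank, which goes back to Strassen's work on matrix multiplication~\cite{Str87}, is the size of the largest diagonal tensor obtainable from a given tensor by linear substitutions. The gap theorem identifies the slowest rate at which it can grow under Kronecker powers, provided that it grows at all.

Our approach is to read the tensor as a polynomial and to look at one well-chosen zero. This leads to the following:
\begin{itemize}
\item We show in a few lines that every tensor without a flattening of rank one, other than the zero tensor, degenerates to the W-tensor. This replaces Sections 3, 4 and 5 of~\cite{CGZ23}.
\item We deduce the gap theorem for every order and every field, with error term $O(\sqrt N)$ in the exponent. The deduction uses none of the theory of degenerations.
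\item We reprove the second gap for order three by linear algebra. This replaces Section~7 of~\cite{CGZ23}.
\end{itemize}

The theorems are those of~\cite{CGZ23}; the contribution lies in the proofs. The only algebraic tools in our proof of the gap theorem are unique factorization of polynomials and the Nullstellensatz.

\subsection{Subrank, powers and flattenings}

Fix $k\geq2$ and a field $\bbK$, which is arbitrary unless we say otherwise. Write $[k]=\{1,\dots,k\}$. Using the standard bases $e_1,e_2,\dots$, we identify a tensor $T\in\bbK^{n_1}\otimes\cdots\otimes\bbK^{n_k}$ with a multilinear form on $V_1\times\cdots\times V_k$, where $V_i=\bbK^{n_i}$. For a field $\bbL\supseteq\bbK$, the same array of coefficients defines a tensor $T_\bbL$ over $\bbL$.

A tensor $S$ is a \emph{restriction} of $T$, written $T\geq S$, if $S=T\circ(\pi_1,\dots,\pi_k)$ for some linear maps $\pi_i$ with values in $V_i$. The \emph{unit tensor} of size $r$ is $\un_r=\sum_{j=1}^r e_j\otimes\cdots\otimes e_j$, and the \emph{subrank} is $\Q(T)=\max\{r: T\geq\un_r\}$. The \emph{Kronecker product} is the $k$-tensor determined by
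\[
(T\boxtimes S)(u_1\otimes v_1,\dots,u_k\otimes v_k)=T(u_1,\dots,u_k)\,S(v_1,\dots,v_k).
\]
Splitting $[k]$ into two nonempty sets turns $T$ into a matrix, called a \emph{flattening} of $T$.

\subsection{The subrank gap}

The main theorem is the following. Put $c_k=k/(k-1)^{(k-1)/k}$.

\begin{theorem}[{Subrank gap, \cite[Theorem 1.1]{CGZ23}}]\label{thm:gap}
Let $T$ be a nonzero $k$-tensor over any field.
\begin{enumerate}[\upshape(a)]
\item If some flattening of $T$ has rank one, then $\Q(T^{\boxtimes N})=1$ for all $N$.
\item Otherwise, $\Q(T^{\boxtimes N})\geq c_k^{\,N-O(\sqrt N)}$.
\end{enumerate}
\end{theorem}

In~\cite{CGZ23} the error term is stated as $o(N)$. Any tensor parameter that is monotone under restriction and takes the value $r$ on $\un_r$ is at least $\Q$. Hence, as observed there, the bound in~(b) passes to partition rank, slice rank and all other such parameters.

\subsection{The second gap for order three}

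For $k=3$ there is also no growth rate strictly between $c_3\approx1.89$ and $2$.

\begin{theorem}[{\cite[Theorem 1.6]{CGZ23}}]\label{thm:second}
A nonzero $3$-tensor $T$ over any field satisfies exactly one of:
\begin{enumerate}[\upshape(a)]
\item $\Q(T^{\boxtimes N})=1$ for all $N$;
\item $\Q(T^{\boxtimes N})=c_3^{\,N-o(N)}$;
\item $\Q(T^{\boxtimes N})\geq2^{N-O(1)}$.
\end{enumerate}
\end{theorem}

\subsection{Finding the W-tensor at a zero}

The \emph{W-tensor} $\w_k$ has coefficient $1$ at the $k$ permutations of the index $(2,1,\dots,1)$, and coefficient $0$ elsewhere. All of our arguments start from the following statement.

\begin{proposition}\label{prop:zero}
Let $\bbK$ be algebraically closed, and let $T\neq0$ have no flattening of rank one. Then there are vectors $x_i,y_i\in V_i$ such that
\begin{equation}\label{eq:zero}
T(x_1,\dots,x_k)=0,\qquad T(x_1,\dots,x_{i-1},y_i,x_{i+1},\dots,x_k)=1\quad\text{for all } i\in[k].
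\end{equation}
\end{proposition}

Thus $T$ agrees with $\w_k$ as long as at most one argument is a $y_i$. We have no control over the values with two or more $y_i$, and we need none. In a single copy of $T$ they disappear when the $y_i$ are scaled towards zero, which gives the structural theorem below. In a power of $T$ they disappear by a pigeonhole argument, which gives Theorem~\ref{thm:gap}.

\begin{theorem}[{\cite[Theorem 1.9]{CGZ23}}]\label{thm:degen}
Let $\bbK$ be algebraically closed, let $n_1,\dots,n_k\geq2$ and let $T\neq0$. Then $\w_k$ lies in the Zariski closure of the $(\GL_{n_1}\times\cdots\times\GL_{n_k})$-orbit of $T$ if and only if $T$ has no flattening of rank one.
\end{theorem}

\subsection{Related work}

\paragraph*{The earlier proof.}
Strassen~\cite[Lemma 3.7]{Str88} found a gap with a smaller constant, and Costa and Dalai~\cite{CD21} obtained the constant $c_k$ for slice rank. The only earlier proof of the sharp subrank gap that we know is the one in~\cite{CGZ23}. It first reduces to the format $2\times\cdots\times2$, through a recursive description of partition rank at least two. It then relates degenerations of tensors to degenerations in a Grassmannian, relying on the equivalence between orbit closures and power series degenerations. Finally it proves Theorem~\ref{thm:degen} by induction on $k$, with two Grassmannian limits in each step, the second taken inside the stabilizer of $\w_{k-1}$. None of these steps occurs here.

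\paragraph*{Classical ingredients.}
To pass from Theorem~\ref{thm:degen} to the gap, \cite{CGZ23} quotes three results on the growth rate of the subrank: its monotonicity under degeneration, its value for $\w_k$, and its invariance under field extension. We do not need the first. The forms of the other two that we need are proved in Section~\ref{sec:classical}, and we do not claim them as new. The construction for $\w_k$ is due to Coppersmith and Winograd~\cite{CW90} for $k=3$ (see also~\cite{Str91}) and to Vrana and Christandl~\cite{VC15} for all $k$. Invariance under field extension is due to Strassen~\cite[Theorem 3.10]{Str88}. A reader who grants the same three results as~\cite{CGZ23} has a full proof of the gap, in its original form, at the end of Section~\ref{sec:degen}.

\paragraph*{Borrowed techniques.}
It is well known that the factors of a multilinear polynomial involve disjoint sets of variables. Shpilka and Volkovich~\cite{SV10} detect such factorizations with determinants like the $\Delta_i$ of Section~\ref{sec:classical}. The rescaling in our proof of Theorem~\ref{thm:degen} is the one that classically takes $\un_2$ to $\w_k$; see, for example, \cite{VC15}. Removing higher-order terms in a power by fixing weights is also a known device, used for tricolored sum-free sets in~\cite{BCC+17}.

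\paragraph*{Later developments.}
Gesmundo and Zuiddam~\cite{GZ23} determined the next gap for order three. They take as an input the classification that we reprove as Theorem~\ref{thm:three}. The Grassmannian method is developed further by Chang, Gesmundo and Zuiddam~\cite{ChGZ26}.

\section{Restriction, subrank and flattening ranks}\label{sec:basic}

In this section we record the elementary facts that we use without further comment.

By definition, $\Q(T)\geq r$ holds exactly when there are vectors $v_i^1,\dots,v_i^r\in V_i$ such that $T(v_1^{j_1},\dots,v_k^{j_k})$ equals $1$ for $j_1=\dots=j_k$ and $0$ otherwise. Restriction is compatible with $\boxtimes$, and $\un_r\boxtimes\un_s\cong\un_{rs}$. A nonzero $T$ restricts to $\un_1$, so $\Q(T^{\boxtimes N})$ is positive and nondecreasing in $N$.

The rank of a given flattening is unchanged by field extension, multiplicative under $\boxtimes$, and nonincreasing under restriction. For $\un_r$ it equals $r$. It equals one for a nonzero $T$ exactly when $T$ is the product of two multilinear forms, one in each of the two sets of arguments.

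\section{Irreducibility and degeneration to the W-tensor}\label{sec:degen}

In this section we prove Proposition~\ref{prop:zero} and Theorem~\ref{thm:degen}. We regard $T$ as a polynomial of degree $k$ in $k$ blocks of variables, the $i$th block being the coordinates on $V_i$.

\begin{lemma}\label{lem:irred}
Over any field, a nonzero tensor with no flattening of rank one is an irreducible polynomial.
\end{lemma}
\begin{proof}
Suppose $T=FG$ with $F$ and $G$ nonconstant. Since $T$ is homogeneous of degree one in each block, $F$ and $G$ are homogeneous in each block, with degrees adding up to one. So $F$ and $G$ are multilinear forms in complementary nonempty sets of blocks, and the corresponding flattening has rank one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Choose $v_i\in V_i$ with $T(v_1,\dots,v_k)\neq0$, and let $D_i$ be the polynomial obtained from $T$ by substituting $v_i$ for the $i$th block. Each $D_i$ is nonzero of degree $k-1$, so it is not divisible by $T$. By Lemma~\ref{lem:irred} and unique factorization, $T$ divides no power of $D_1\cdots D_k$. The Nullstellensatz therefore gives a point $x=(x_1,\dots,x_k)$ with $T(x)=0$ and $D_i(x)\neq0$ for all $i$. Take $y_i=v_i/D_i(x)$.
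\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degen}]
Suppose $T$ has no flattening of rank one, and take $x_i,y_i$ as in~\eqref{eq:zero}. For $\varepsilon\neq0$, let $\pi_i\colon V_i\to V_i$ send $e_1$ to $x_i$, $e_2$ to $\varepsilon y_i$, and the other basis vectors to $0$. Then
\[
\varepsilon^{-1}\,T\circ(\pi_1,\dots,\pi_k)=\w_k+\varepsilon R(\varepsilon),
\]
where $R$ is polynomial in $\varepsilon$. Invertible matrices are dense among all matrices, so the left side lies in the orbit closure of $T$. The right side thus lies in this closed set for all $\varepsilon\neq0$, and hence also for $\varepsilon=0$.

Conversely, if a flattening of $T$ has rank one, then its $2\times2$ minors vanish on the orbit closure. But every flattening of $\w_k$ has a submatrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
\end{proof}

\section{The gap in the subrank}\label{sec:gap}

In this section we derive Theorem~\ref{thm:gap} directly from Proposition~\ref{prop:zero}. We use two classical lemmas, both proved in Section~\ref{sec:classical}. The first is purely combinatorial and is the source of the constant $c_k$. A \emph{balanced partition} of $[kn]$ is an ordered partition $(A_1,\dots,A_k)$ into sets of size $n$.

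\begin{lemma}[cf.\ \cite{CW90,VC15}]\label{lem:partitions}
There are $r\geq c_k^{\,kn-O(\sqrt n)}$ balanced partitions $A^1,\dots,A^r$ of $[kn]$ such that $(A_1^{j_1},\dots,A_k^{j_k})$ is a partition only if $j_1=\dots=j_k$. The implied constant depends only on $k$.
\end{lemma}

The second says that a finite field extension costs a bounded number of copies of $T$.

\begin{lemma}[cf.\ \cite{Str88}]\label{lem:field}
Let $T\neq0$ have no flattening of rank one, and let $\bbL/\bbK$ be a finite extension. There is an $m$, depending only on $k$ and $[\bbL:\bbK]$, such that $\Q(T^{\boxtimes(N+m)})\geq\Q(T_\bbL^{\boxtimes N})$ for all $N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
(a) Every power of $T$ has a flattening of rank one, so no power restricts to $\un_2$.

(b) Apply Proposition~\ref{prop:zero} over the algebraic closure of $\bbK$. The coordinates of the $x_i$ and $y_i$ generate a finite extension $\bbL$. For an $n$-element set $A\subseteq[kn]$, let $v_i(A)$ be the tensor product of $kn$ vectors whose $t$th factor is $y_i$ if $t\in A$ and $x_i$ otherwise. Then
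\[
T_\bbL^{\boxtimes kn}\bigl(v_1(A_1),\dots,v_k(A_k)\bigr)=
\begin{cases}
1&\text{if $(A_1,\dots,A_k)$ is a partition of $[kn]$,}\\
0&\text{otherwise.}
\end{cases}
\]
Indeed, the left side is a product of $kn$ values of $T$, one for each $t\in[kn]$. For a partition, all of them equal $1$ by~\eqref{eq:zero}. Otherwise, since the sizes of the $A_i$ add up to $kn$, some $t$ lies in no $A_i$, and it contributes the factor $T(x_1,\dots,x_k)=0$.

With the partitions of Lemma~\ref{lem:partitions}, the vectors $v_i(A_i^j)$ now show that $\Q(T_\bbL^{\boxtimes kn})\geq c_k^{\,kn-O(\sqrt n)}$. To finish, apply Lemma~\ref{lem:field} and take $n=\lfloor(N-m)/k\rfloor$. The finitely many $N<m+k$ are absorbed by the error term.
\end{proof}

\section{Balanced partitions and field extensions}\label{sec:classical}

In this section we prove the two classical lemmas, so that Theorem~\ref{thm:gap} rests on no quoted result about tensors.

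\subsection{Balanced partitions}

The proof is the random hashing of~\cite{CW90,VC15}, combined with Behrend's sphere construction~\cite{Beh46}.

\begin{proof}[Proof of Lemma~\ref{lem:partitions}]
There are at least $k^{kn}/(kn+1)^k$ balanced partitions, because their number is the largest multinomial coefficient in the expansion of $(1+\dots+1)^{kn}$. For $k=2$ we take all of them. Assume $k\geq3$, and let $(\lambda_1,\dots,\lambda_k)=(1,\dots,1,1-k)$.

\emph{The group.} Put
\[
M=2k^k(k-1)^{(k-1)n/(k-2)},\qquad d=\lceil\sqrt n\,\rceil,\qquad q=\lceil M^{1/d}\rceil,\qquad G=(\bbZ/kq\bbZ)^d.
\]
Some sphere centered at the origin contains at least $q^d/(dq^2)$ points of $\{0,\dots,q-1\}^d$. Let $B\subseteq G$ be the set of these points. Since $q=2^{O(\sqrt n)}$, we have
\[
M\leq|G|\leq M\,2^{O(\sqrt n)},\qquad |B|\geq|G|\,2^{-O(\sqrt n)}.
\]
If $b_1,\dots,b_k\in B$ satisfy $\sum_i\lambda_ib_i=0$ in $G$, then $b_1+\dots+b_{k-1}=(k-1)b_k$ holds in $\bbZ^d$, as all entries on both sides lie in $[0,kq)$. Strict convexity then forces $b_1=\dots=b_k$.

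\emph{Isolated partitions.} Choose $h\colon[kn]\to G$ uniformly at random, and write $h(X)=\sum_{t\in X}h(t)$. Call a balanced partition $A$ \emph{isolated} if there is no balanced partition $A'\neq A$ with $A'_j=A_j$ for some $j$ and $h(A'_i)=h(A_i)$ for all $i$. We claim that each $A$ is isolated with probability at least $1/2$.

Given $A'\neq A$ with $A'_j=A_j$, form a graph on $[k]$ by joining distinct $i$ and $l$ whenever $A_i$ meets $A'_l$. This graph has an edge, and no edge at $j$. So its components have sizes $s\leq k-1$, not all equal to $1$. The vector $(h(A'_i)-h(A_i))_i$ is the image of $h$ under a homomorphism: an element $t\in A_i\cap A'_l$ adds $h(t)$ in position $l$ and subtracts it in position $i$. It is therefore uniform among the vectors in $G^k$ that sum to zero on each component, and it vanishes with probability $\prod|G|^{1-s}$, the product being over the components.

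There are at most $k^k$ ways to divide $[k]$ into components, and each arises from at most $\prod s^{sn}$ partitions $A'$. Since $s^{s/(s-1)}$ is increasing, the choice of $M$ gives $s^{sn}|G|^{1-s}\leq1/(2k^k)$ for $2\leq s\leq k-1$. For $s=1$ this factor equals $1$. The claim follows by a union bound.

\emph{Selected partitions.} Independently of $h$, choose $z_1,\dots,z_{k-1}\in G$ uniformly at random, and define $z_k$ by $z_1+\dots+z_k+h([kn])=0$. Call $A$ \emph{selected}, with label $b\in B$, if
\[
z_i+h(A_i)=\lambda_ib\qquad\text{for all }i\in[k].
\]
Both sides sum to zero over $i$, so the last equation follows from the others. Hence, for every fixed $h$, a given $A$ is selected with probability $|B|/|G|^{k-1}$. For some outcome, the number of partitions that are both isolated and selected is thus at least
\[
\frac{k^{kn}}{(kn+1)^k}\cdot\frac{|B|}{2|G|^{k-1}}\;\geq\;\frac{k^{kn}}{M^{k-2}}\,2^{-O(\sqrt n)}\;=\;c_k^{\,kn-O(\sqrt n)}.
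\]
Let $A^1,\dots,A^r$ be these partitions, with labels $b_1,\dots,b_r$.

Suppose that $A'=(A_1^{j_1},\dots,A_k^{j_k})$ is a partition. Then $\sum_i\lambda_ib_{j_i}=\sum_i(z_i+h(A'_i))=0$, so the labels $b_{j_i}$ coincide. It follows that $h(A'_i)=h(A_i^{j_l})$ for all $i$ and $l$. But $A^{j_l}$ is isolated and has the same $l$th part as $A'$. Hence $A^{j_l}=A'$ for every $l$, and $j_1=\dots=j_k$.
\end{proof}

\subsection{Field extensions}

We first obtain $\un_2$ from a power of $T$ over $\bbK$ itself, by combining $k-1$ matrices as in~\cite{Str88,VC15}. Irreducibility supplies these matrices over every field.

\begin{proof}[Proof of Lemma~\ref{lem:field}]
Take blocks of variables $u_1,\dots,u_k$ and $v_1,\dots,v_k$, and put $F=T(u_1,\dots,u_k)$. Let $F_i$ be obtained from $F$ by replacing $u_i$ with $v_i$, and for $i<k$ let $F_{ik}$ be obtained by also replacing $u_k$ with $v_k$. By Lemma~\ref{lem:irred}, $F$ is prime. It divides no $F_i$, since $F_i$ is nonzero and does not involve $u_i$. Therefore
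\[
\Delta_i=F_iF_k-FF_{ik}\neq0\qquad(i<k).
\]
The polynomial $\Delta_i$ is homogeneous of degree at most two in each block. A nonzero form of degree at most two, with coefficients in any ring, is nonzero at some vector $e_a$ or $e_a+e_b$. Substituting one block at a time, we find a point over $\bbK$ at which $\Delta_i\neq0$.

At this point, $-\Delta_i$ is a $2\times2$ minor of the bilinear form obtained from $T$ by fixing all arguments except the $i$th and the $k$th. So $T\geq E_i$, where $E_i$ is the $2\times2$ identity matrix on the factors $i$ and $k$, the other factors being one-dimensional. Now
\[
E_1\boxtimes\cdots\boxtimes E_{k-1}=\sum_{s\in\{1,2\}^{k-1}}e_{s_1}\otimes\cdots\otimes e_{s_{k-1}}\otimes e_s,
\]
and keeping only the two constant strings $s$ in the last factor gives $T^{\boxtimes(k-1)}\geq\un_2$.

Let $\omega_1,\dots,\omega_d$ be a basis of $\bbL$ over $\bbK$, and let $\mu\colon\bbL\to\bbK$ be $\bbK$-linear with $\mu(1)=1$. Put $S=T^{\boxtimes N}$ and suppose that $\un_r=S_\bbL\circ(\pi_1,\dots,\pi_k)$. Write $\pi_i=\sum_a\omega_a\pi_{i,a}$ with matrices $\pi_{i,a}$ over $\bbK$. Applying $\mu$ to every coefficient gives
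\[
\un_r=\sum_{a\in[d]^k}\mu(\omega_{a_1}\cdots\omega_{a_k})\;S\circ(\pi_{1,a_1},\dots,\pi_{k,a_k}).
\]
This is a sum of $d^k$ restrictions of $S$. It is therefore a restriction of the direct sum of $d^k$ copies of $S$, which is $S\boxtimes\un_{d^k}$. Finally, $T^{\boxtimes m}\geq\un_{d^k}$ for $m=(k-1)\lceil k\log_2d\,\rceil$.
\end{proof}

This completes the proof of Theorem~\ref{thm:gap}. The next observation is not needed for it.

\begin{remark}
The $\Delta_i$ give~\eqref{eq:zero} without the Nullstellensatz, over any field with at least $2k-1$ elements. Their product has degree at most $2k-2$ in each variable, so it is nonzero at some point $(u,v)$ over such a field. Evaluate all the polynomials there, and set
\[
x=(u_1,\dots,u_{k-1},\,F_ku_k-Fv_k).
\]
Then $T(x)=0$. For $i<k$, replacing $x_i$ by $v_i$ gives the value $\Delta_i\neq0$. Replacing $x_k$ by $u_k$ or $v_k$ gives $F$ or $F_k$, and these are not both zero. Rescaling yields the $y_i$. For smaller fields an extension of degree $k$ is large enough. Hence the implied constant in Theorem~\ref{thm:gap} can be taken to depend only on $k$.
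\end{remark}

\section{The second gap for tensors of order three}\label{sec:three}

In this section we prove Theorem~\ref{thm:second} through the classification below. Its proof in~\cite{CGZ23} uses the list of $2\times2\times2$ orbits, Cayley's hyperdeterminant and an elimination in the format $3\times3\times3$. We use one lemma of linear algebra instead.

\begin{theorem}[{\cite[Theorem 1.10]{CGZ23}}]\label{thm:three}
Let $\bbK$ be algebraically closed, and let $T$ be a nonzero $3$-tensor with no flattening of rank one. If $T\not\geq\un_2$, then $T\geq\w_3$ and $\w_3\geq T$.
\end{theorem}

For $b\in V_2$ and $c\in V_3$, write $bc$ for the linear form $T(\,\cdot\,,b,c)\in V_1^*$.

\begin{lemma}\label{lem:dependent}
If $T\not\geq\un_2$, then $bc'$ and $b'c$ are linearly dependent modulo $bc$, for all $b,b'\in V_2$ and $c,c'\in V_3$.
\end{lemma}
\begin{proof}
Otherwise there are $a_1,a_2\in V_1$ at which the forms $(bc,\,bc',\,b'c)$ take the values $(0,1,0)$ and $(0,0,1)$, respectively. Let $\alpha_s=T(a_s,b',c')$. Replacing $b'$ by $b'-\alpha_1b$ and $c'$ by $c'-\alpha_2c$ preserves these six values and makes $T(a_1,b',c')=T(a_2,b',c')=0$. The triples $(a_1,b,c')$ and $(a_2,b',c)$ then show that $T\geq\un_2$.
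\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We first show that all flattenings have rank two. Take $x_i,y_i$ as in~\eqref{eq:zero}. On these vectors, each of the bilinear forms $T(\,\cdot\,,x_2,\,\cdot\,)$ and $T(\,\cdot\,,\,\cdot\,,x_3)$ has a matrix of the shape $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$. So the subspaces $x_2V_3$ and $P=V_2x_3$ of $V_1^*$ have dimension at least two. In particular, the Zariski open set $U=\{b\in V_2:\dim bV_3\geq2\}$ is nonempty, and so it spans $V_2$.

For $b\in U$, the spaces $bV_3$ and $P$ both contain $bx_3$, and both have nonzero image modulo $bx_3$. By Lemma~\ref{lem:dependent}, these two images are the same line. Hence $bV_3=P$ and $\dim P=2$. As $U$ spans $V_2$, every product $bc$ lies in $P$, and the first flattening has rank two. By symmetry, so do the other two. After dividing each $V_i$ by the kernel of its flattening, we may assume that $\dim V_i=2$ and that these kernels are zero.

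The determinant of the map $c\mapsto bc$ is now a binary quadratic form in $b$, so it has a nontrivial zero. Thus $bc=0$ for some nonzero $b$ and $c$. Extend them to bases $(b',b)$ and $(c',c)$. The forms $bc'$ and $b'c$ are nonzero because the kernels are zero, and they are proportional by Lemma~\ref{lem:dependent}. Rescale $b'$ so that $bc'=b'c$. Then $(bc',\,b'c')$ is a basis of $V_1^*$; let $(a',a)$ be the dual basis. The only nonzero values of $T$ on our bases are
\[
T(a,b',c')=T(a',b,c')=T(a',b',c)=1,
\]
so $T$ is isomorphic to $\w_3$.
\end{proof}

For the upper bound in case (b) of Theorem~\ref{thm:second} we quote, as~\cite{CGZ23} does, a result of Strassen~\cite[Theorem 6.7]{Str91}: over any field, $\Q(\w_3^{\boxtimes N})\leq c_3^{\,N}$ for all $N$. In particular $\w_3\not\geq\un_2$.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The cases exclude each other because $1<c_3<2$. If $T$ has a flattening of rank one, then (a) holds. Otherwise apply Theorem~\ref{thm:three} over the algebraic closure. If $\w_3\geq T$ there, then $\Q(T^{\boxtimes N})\leq c_3^{\,N}$, which together with Theorem~\ref{thm:gap} gives~(b). If $T\geq\un_2$ there, then this restriction is defined over a finite extension of $\bbK$, and Lemma~\ref{lem:field} gives~(c).
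\end{proof}

\section{Open problems}

We close with two questions that our argument does not settle.
\begin{enumerate}
\item Can the error term $O(\sqrt N)$ in Theorem~\ref{thm:gap} be reduced to $O(\log N)$? Apart from a constant, the whole loss occurs in Lemma~\ref{lem:partitions}, which uses only coordinate restrictions. General linear maps might do better.
\item It is asked in~\cite{CGZ23} whether there is a further gap above $c_k$ for every order $k$. Our proof discards all values of $T$ that involve two or more of the $y_i$. Can those values be used to obtain such a gap for $k\geq4$?
\end{enumerate}

{\small
\begin{thebibliography}{BCC+17}

\bibitem[BCC+17]{BCC+17}
J.~Blasiak, T.~Church, H.~Cohn, J.~A. Grochow, E.~Naslund, W.~F. Sawin and C.~Umans.
On cap sets and the group-theoretic approach to matrix multiplication.
\emph{Discrete Anal.}, Paper No.~3, 2017.

\bibitem[Beh46]{Beh46}
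F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Natl. Acad. Sci. USA}, 32:331--332, 1946.

\bibitem[CD21]{CD21}
S.~Costa and M.~Dalai.
A gap in the slice rank of $k$-tensors.
\emph{J. Combin. Theory Ser. A}, 177:105335, 2021.

\bibitem[CGZ23]{CGZ23}
M.~Christandl, F.~Gesmundo and J.~Zuiddam.
A gap in the subrank of tensors.
\emph{SIAM J. Appl. Algebra Geom.}, 7(4), 2023. arXiv:2212.01668.

\bibitem[ChGZ26]{ChGZ26}
C.-Y. Chang, F.~Gesmundo and J.~Zuiddam.
Border subrank of higher order tensors and algebras.
arXiv:2604.19872, 2026.

\bibitem[CW90]{CW90}
D.~Coppersmith and S.~Winograd.
Matrix multiplication via arithmetic progressions.
\emph{J. Symbolic Comput.}, 9(3):251--280, 1990.

\bibitem[GZ23]{GZ23}
F.~Gesmundo and J.~Zuiddam.
The next gap in the subrank of 3-tensors.
arXiv:2307.06115, 2023.

\bibitem[Str87]{Str87}
V.~Strassen.
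Relative bilinear complexity and matrix multiplication.
\emph{J. Reine Angew. Math.}, 375/376:406--443, 1987.

\bibitem[Str88]{Str88}
V.~Strassen.
The asymptotic spectrum of tensors.
\emph{J. Reine Angew. Math.}, 384:102--152, 1988.

\bibitem[Str91]{Str91}
V.~Strassen.
Degeneration and complexity of bilinear maps: some asymptotic spectra.
\emph{J. Reine Angew. Math.}, 413:127--180, 1991.

\bibitem[SV10]{SV10}
A.~Shpilka and I.~Volkovich.
On the relation between polynomial identity testing and finding variable disjoint factors.
In \emph{Automata, Languages and Programming (ICALP 2010)}, Springer, 2010.

\bibitem[VC15]{VC15}
P.~Vrana and M.~Christandl.
Asymptotic entanglement transformation between W and GHZ states.
\emph{J. Math. Phys.}, 56(2):022204, 2015. arXiv:1310.3244.

\end{thebibliography}
}

\end{document}
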